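# Topological Ramsey spaces with new pseudointersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen and Navarro Flores computed the pseudointersection and tower numbers of many topological Ramsey spaces and always found $\mathfrak p_{\mathcal R}=\mathfrak t_{\mathcal R}\in\{\aleph_1,\mathfrak p\}$. We answer the three questions they asked about this pattern. Using a new Ramsey theorem for trees, we construct a space whose pseudointersection number can consistently be arbitrarily far above $\mathfrak p$. We also construct a space with $\mathfrak p_{\mathcal R}<\mathfrak t_{\mathcal R}$ in ZFC, and one for which $\aleph_1<\mathfrak p_{\mathcal R}<\mathfrak t_{\mathcal R}=\mathfrak p$ is consistent.

## 1. Introduction

Let $(\mathcal R,\le,r)$ be a topological Ramsey space. Write $X\le^*Y$ if every $Z\le X$ has a common lower bound with $Y$. This is the *separative order*; on the Ellentuck space it is almost inclusion.

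A family is *centered* if each finite subfamily has a lower bound, equivalently for $\le$ or for $\le^*$. The *pseudointersection number* $\mathfrak p_{\mathcal R}$ is the least size of a centered family with no $\le^*$-lower bound. The *tower number* $\mathfrak t_{\mathcal R}$ is the least size of a $\le^*$-chain with no such bound.

These cardinals are defined in [DN, §7] for any σ-closed coarsening of $\le$ with the same separative quotient. All our results concern the separative order. We make no claim about other choices, such as Mijares's almost reduction.

### Previous results

Malliaris and Shelah [MS] proved $\mathfrak p=\mathfrak t$. Dobrinen and Navarro Flores [DN] proved the following.

- $\mathfrak p\le\mathfrak p_{\mathcal R}$ for closed spaces with their Independent Extension Property.
- $\mathfrak p_{\mathcal R}=\mathfrak t_{\mathcal R}=\mathfrak p$ for spaces with their property ISS\*, and for $\mathrm{FIN}_k^{[\infty]}$.
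- $\mathfrak p_{\mathcal R}=\mathfrak t_{\mathcal R}=\aleph_1$ for the high-dimensional Ellentuck spaces and the Carlson–Simpson space. This builds on work of Szymański–Zhou, Kurilić, Carlson and Matet.

They ended with three questions, which to my knowledge have remained open.

1. Is $\mathfrak p_{\mathcal R}\le\mathfrak p$ for every topological Ramsey space?
2. Is there a space with $\mathfrak p_{\mathcal R}\ne\mathfrak t_{\mathcal R}$?
3. Is there a space with $\mathfrak p_{\mathcal R}\notin\{\aleph_1,\mathfrak p\}$?

The closest later work is that of Unger and Yung [UY], on Dobrinen's conjecture that every topological Ramsey space projects into the Ellentuck space. They prove it for atomless, depth-preserving, depth-uniform spaces with a maximal element. They also note that it fails for the Sacks space, which is not σ-closed.

### New results

To exclude degenerate examples, call a space *standard* if it is closed, satisfies Todorcevic's axioms A.1–A.4, has countably many finite approximations, has a largest element, is atomless, and has σ-closed $\le^*$.

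**Theorem A.** There is a standard topological Ramsey space $\mathcal T$ with the following properties.

1. $\mathfrak p\le\mathfrak p_{\mathcal T}\le\mathfrak t_{\mathcal T}\le\mathfrak c$.
2. If $\aleph_1\le\kappa\le\lambda$ are regular and $\lambda^{<\lambda}=\lambda$, then some ccc extension satisfies
$$\mathfrak p=\mathfrak s=\kappa,\qquad \mathfrak p_{\mathcal T}=\mathfrak t_{\mathcal T}=\mathfrak c=\lambda.$$
3. The ultrafilter that $\mathcal T$ forces on its first approximations is nonprincipal. None of its nonprincipal Rudin–Keisler images is a Q-point, so none is Ramsey.

**Theorem B.** There are standard topological Ramsey spaces $\mathcal S_0,\mathcal S_1$ such that, in ZFC,
$$\mathfrak p_{\mathcal S_0}=\aleph_0,\qquad \mathfrak p_{\mathcal S_1}=\min\{\mathfrak p,\operatorname{cov}(\mathcal N)\},\qquad \mathfrak t_{\mathcal S_0}=\mathfrak t_{\mathcal S_1}=\mathfrak p.$$

Here $\mathfrak s$ is the splitting number and $\mathcal N$ is the null ideal.

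Theorem A gives a consistent negative answer to Question 1 and a consistent positive answer to Question 3. Theorem B answers Question 2 in ZFC. Since $\aleph_1<\operatorname{cov}(\mathcal N)<\mathfrak p$ is consistent [Me, Theorem 4.1], so is $\aleph_1<\mathfrak p_{\mathcal S_1}<\mathfrak t_{\mathcal S_1}=\mathfrak p$.

It was announced in [DN, §7.3] that every topological Ramsey space forces a Ramsey ultrafilter. By Theorem A(3), such an ultrafilter cannot always be found Rudin–Keisler below the generic one.

The main new ingredient is the space $\mathcal T$, in which one can build lower bounds from pieces even when a few of the pieces are wrong. Its construction adapts Schreier-type families, colour focusing and the Galvin–Glazer method. The idea of diagonalizing only modulo a summable ideal comes from Brendle's study of $F_\sigma$ quotients [Br]. The preservation argument follows the method of Baumgartner and Dordal [BD].

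### The axioms

Let $\mathcal{AR}$ be the set of approximations $r_n(X)$. Let $[a,X]$ be the set of $Y\le X$ having $a$ as an approximation, and put $[n,X]=[r_n(X),X]$. By [To, Theorem 5.4], a triple that is closed in $\mathcal{AR}^\omega$ and satisfies the following axioms is a topological Ramsey space.

- **A.1.** $r_0(X)=\emptyset$; the approximations of $X$ determine $X$; and $r_n(X)$ determines $n$ and all earlier approximations.
- **A.2.** There is a quasi-order $\le_{\rm fin}$ on $\mathcal{AR}$ with finite lower cones such that $X\le Y$ iff each $r_n(X)$ is $\le_{\rm fin}$ some $r_m(Y)$. Moreover, $a\sqsubset b\le_{\rm fin}c$ implies $a\le_{\rm fin}d$ for some $d\sqsubset c$.

For the remaining axioms, suppose that $n=\operatorname{depth}_X(a)=\min\{k:a\le_{\rm fin}r_k(X)\}$ exists.

- **A.3.** (a) $[a,X']\neq\emptyset$ for all $X'\in[n,X]$. (b) If $Z\le X$ and $[a,Z]\ne\emptyset$, then $[a,X']\subseteq[a,Z]$ for some $X'\in[n,X]$.
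- **A.4.** Every 2-colouring of the one-step extensions of $a$ is constant on $r_{|a|+1}[a,X']$ for some $X'\in[n,X]$.

## 2. A Ramsey theorem for trees

### Trees and classes

We define *trees* $x$ and their leaf sets $L(x)$ inductively. Write $\max x=\max L(x)$, and write $x<y$ if $\max L(x)<\min L(y)$. A *forest* is a finite or infinite increasing sequence of trees.

- Each $n\in\omega$ is a tree, called a *leaf*, with $L(n)=\{n\}$.
- If $\vec x$ is a nonempty finite forest, its *graft* $g(\vec x)$ is the tree consisting of a new root whose children are the entries of $\vec x$. Its leaf set is the union $L(\vec x)$ of their leaf sets.

Two trees *meet* if they share a leaf.

The only *subtree* of a leaf is itself. The subtrees of $g(\vec x)$ are the grafts of nonempty subforests of $\vec x$. A *subforest* is obtained by passing to a subsequence and replacing each entry by a subtree. These relations are transitive, and each tree has finitely many subtrees. A set of trees is *hereditary* if it is closed under subtrees.

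*Forest classes* and *tree classes* are generated by the following rules, in which $(F_u)$ is a family of forest classes indexed by all trees $u$.

- $\{\emptyset\}$ is a forest class.
- If $P$ is a tree class, then $P*(F_u)$ is a forest class. It consists of the forests $u^\frown\vec s$ with $u\in P$ and $\vec s\in F_u$.
- $\operatorname{Tr}(F_u)$ is a tree class. It is the least set $P$ that contains all leaves and contains $g(u^\frown\vec s)$ for every forest $u^\frown\vec s$ with $u\in P$ and $\vec s\in F_u$.

A class always comes with its construction. For $P=\operatorname{Tr}(F_u)$ put $\hat P=P*(F_u)$, so that
$$g(\vec x)\in P\iff\vec x\in\hat P.$$

The *constituents* of a class are given by $\operatorname{con}(\{\emptyset\})=\emptyset$ and
$$\operatorname{con}(P*(F_u))=\{P\}\cup\bigcup_u\operatorname{con}(F_u),\qquad \operatorname{con}(\operatorname{Tr}(F_u))=\bigcup_u\operatorname{con}(F_u).$$
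These are countable sets of tree classes, and the relation $P'\in\operatorname{con}(P)$ is well-founded.

A forest class $F$ can be *filled* one entry at a time. At each step the earlier entries prescribe a class in $\operatorname{con}(F)$, and we may choose any member of that class beyond the earlier entries. By induction on $F$, the process always stops after finitely many steps, with a member of $F$.

Given $\chi:P\to2$, call a tree *$(\chi,i)$-homogeneous* if all its subtrees in $P$ have colour $i$. Write $x\to(Q_0,Q_1)^P$ if for every $\chi:P\to2$ there is $i<2$ such that $x$ has a $(\chi,i)$-homogeneous subtree in $Q_i$. A *witness for $(Q_0,Q_1)^P$* is a tree class all of whose members satisfy this relation. We will show that witnesses always exist.

### Rich systems of ultrafilters

Fix a countable family $\mathcal C$ of tree classes. It *has witnesses for $P$* if it contains a witness for $(Q_0,Q_1)^P$ whenever $Q_0,Q_1\in\mathcal C$.

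A set of trees is *large* if for each $Q\in\mathcal C$ and $n\in\omega$ it contains some $y\in Q$ with $y>n$. A tree *obeys* $(P,H)$ if all its subtrees in $P$ belong to $H$.

Let $B$ be hereditary and $\mathcal D\subseteq\mathcal C$. A system $(U_P)_{P\in\mathcal D}$, where $U_P$ is an ultrafilter on $P$, is *$B$-rich* if the following holds: for any finite list of pairs $(P,H)$ with $H\in U_P$, the members of $B$ obeying the list form a large set. The empty system is $B$-rich exactly when $B$ is large.

Richness implies $\{u\in P:u>n\}\in U_P$ for every $n$. We can therefore define iterated sums $U_F$ on the forest classes $F$ with $\operatorname{con}(F)\subseteq\mathcal D$. The ultrafilter $U_{\{\emptyset\}}$ is principal. For $H\subseteq F=P*(F_u)$, put
$$H_u=\{\vec s:u^\frown\vec s\in H\},\qquad H^\circ=\{u\in P:H_u\in U_{F_u}\},$$
and let $H\in U_F$ iff $H^\circ\in U_P$. By induction, $U_F$ is an ultrafilter on $F$ that concentrates on forests whose entries exceed any given $n$.

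**Lemma 1.** Suppose that $\mathcal C$ has witnesses for $P\in\mathcal C\setminus\mathcal D$. The ultrafilters on $P$ that extend a given $B$-rich system on $\mathcal D$ to a $B$-rich system on $\mathcal D\cup\{P\}$ form a nonempty closed subset of $\beta P$.

*Proof.* Call $H\subseteq P$ *small* if, for some finite list from the given system, the members of $B$ obeying both the list and $(P,H)$ do not form a large set. The required ultrafilters are those containing no small set. So it suffices to show that the small sets form a proper ideal.

The empty set is small, $P$ is not, and subsets of small sets are small. Suppose that $H_i$ is small for $i<2$, as shown by a list $\ell_i$, a class $Q_i$ and a bound $n_i$. Let $S\in\mathcal C$ be a witness for $(Q_0,Q_1)^P$.

If $H_0\cup H_1$ is not small, some $y\in B\cap S$ beyond $n_0,n_1$ obeys $\ell_0$, $\ell_1$ and $(P,H_0\cup H_1)$. Colour $H_0$ with $0$ and its complement with $1$. For some $i$, the tree $y$ has a subtree in $Q_i$ obeying $(P,H_i)$. That subtree lies in $B$, exceeds $n_i$ and obeys $\ell_i$, a contradiction. ∎

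**Lemma 2.** Given a $B$-rich system, we can choose $y_0<y_1<\cdots$ in $B$ as follows. At stage $k$, knowing the earlier choices, we may prescribe a class in $\mathcal C$ and a lower bound for $y_k$. We may also name finitely many pairs $(F,H)$ with $H\in U_F$. For each pair named at stage $k$, every subforest of $(y_j)_{j\ge k}$ in $F$ will belong to $H$.

*Proof.* By richness, choose $y_k$ as prescribed and obeying $(P,H^\circ)$ for every pair $(P*(F_u),H)$ named so far. For each such pair and each subtree $u\in P$ of $y_k$, additionally name $(F_u,H_u)$ at stage $k+1$. Only finitely many pairs are named at each stage. The conclusion follows by induction on the length of the subforest. ∎

### Existence of witnesses

**Theorem 3.** For all tree classes $P,Q_0,Q_1$ there is a witness for $(Q_0,Q_1)^P$.

*Proof.* We use induction along the constituent relation, first on $P=\operatorname{Tr}(F_u)$ and then lexicographically on $(Q_0,Q_1)$. The induction hypotheses give a nonempty countable family $\mathcal C$ such that:

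- $\mathcal C$ contains $\operatorname{con}(P)$ and has witnesses for each member of $\operatorname{con}(P)$;
- $\mathcal C$ contains a witness for $(R_0,R_1)^P$ whenever $R_i\in\{Q_i\}\cup\operatorname{con}(Q_i)$ for $i<2$ and $(R_0,R_1)\ne(Q_0,Q_1)$.

Enumerate $\mathcal C$ as $(S_k)$, with every class repeated infinitely often. Call $x$ *good* if $x\to(Q_0,Q_1)^P$. Every leaf is good, and so is every tree with a good subtree.

**Claim.** If $w$ is good, $w<t_0<t_1<\cdots$ and $t_k\in S_k$ for all $k$, then some $g(w,t_0,\dots,t_{k-1})$ is good.

Suppose not. By compactness, a single $\chi:P\to2$ shows that none of these trees is good. The set $B$ of subtrees of the $t_k$ is large and hereditary. Repeated use of Lemma 1 gives a $B$-rich system on $\operatorname{con}(P)$.

For $u\in P$, let $\chi'(u)$ be the value that $\vec s\mapsto\chi(g(u^\frown\vec s))$ takes on some set $H^u\in U_{F_u}$. Put $y_{-1}=w$. Use Lemma 2 to choose a subforest $(y_k)_{k\ge0}$ of $(t_k)$ with $y_k\in S_k$. At stage $k$, name $(F_u,H^u)$ for every subtree $u\in P$ of $y_{k-1}$.

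Then $\chi(g(u^\frown\vec s))=\chi'(u)$ for every subforest $u^\frown\vec s\in\hat P$ of $(w,y_0,y_1,\dots)$. Consequently, if the entries of a nonempty finite subforest $\vec z$ are all $(\chi',i)$-homogeneous, then $g(\vec z)$ is $(\chi,i)$-homogeneous. To contradict the choice of $\chi$, it suffices to find such a $\vec z$ in $\hat Q_i$ for some $i$.

Call a class $R$ *$i$-frequent* if infinitely many $y_k$ have a $(\chi',i)$-homogeneous subtree in $R$. If $\mathcal C$ contains a witness for $(R_0,R_1)^P$, then $R_0$ is $0$-frequent or $R_1$ is $1$-frequent. There are two cases.

- Suppose that, for both $i$, every member of $\operatorname{con}(Q_i)$ is $i$-frequent. Since $w$ is good, it has a $(\chi',i)$-homogeneous subtree $v\in Q_i$ for some $i$. Start with $v$ and fill $\hat Q_i$ with $(\chi',i)$-homogeneous subtrees of distinct $y_k$.
- Otherwise, by symmetry, some $R_0\in\operatorname{con}(Q_0)$ is not $0$-frequent. Then every member of $\{Q_1\}\cup\operatorname{con}(Q_1)$ is $1$-frequent. Fill $\hat Q_1$ entirely with $(\chi',1)$-homogeneous subtrees of distinct $y_k$.

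This proves the Claim.

Let $W$ be the set of forests $(w,t_0,\dots,t_{k-1})$, $k\ge0$, such that $w$ is good, each $t_j\in S_j$, and the graft is not good. By the Claim, $W$ has no infinite branch. We may therefore define forest classes recursively by
$$E(\vec x)=\begin{cases}S_k*\big(E(\vec x^{\,\frown}u)\big)_u&\text{if }\vec x\in W\text{ has length }k+1,\\ \{\emptyset\}&\text{if }\vec x\notin W.\end{cases}$$
If $w$ is good and $w^\frown\vec t$ is a forest with $\vec t\in E((w))$, then $g(w^\frown\vec t)$ is good. By induction on trees, every member of the class $\operatorname{Tr}\big(E((w))\big)_w$ is good. ∎

## 3. The space $\mathcal T$

We need two particular tree classes.

- $\mathsf{Path}=\operatorname{Tr}(\{\emptyset\})$ consists of the trees with exactly one leaf.
- $\mathsf{Wide}=\operatorname{Tr}(F_u)$, where $F_u$ consists of the forests of exactly $\max u$ paths.

By Theorem 3, fix a countable family $\mathcal C$ that contains both, is closed under constituents, and has witnesses for all its members. Enumerate $\mathcal C\times\omega$ as $(C_n,m_n)$, with every pair repeated infinitely often and $(C_0,m_0)=(\mathsf{Path},0)$.

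The leaf $n$ is a *block of level $m_n$*. A graft of blocks of level $m+1$ is a *block of level $m$*. Subtrees of a block are blocks of the same level. Since the leaf $n$ has depth at most $m_n$ in any block, only finitely many blocks have their leaves in a given finite set.

Let $X$ be a forest of blocks. A forest is *$X$-separated* if no entry of $X$ meets two of its entries. The *span* $\langle X\rangle$ is the least set that contains:

- every subtree of an entry of $X$;
- $g(\vec z)$, whenever $\vec z$ is a nonempty finite $X$-separated forest of members of $\langle X\rangle$, all of the same positive level.

Write $Y\preceq X$ if $Y$ is an $X$-separated forest of members of $\langle X\rangle$. Induction on the generation of spans gives the following facts.

- **(S1)** $\langle X\rangle$ is hereditary, and its members have their leaves in $L(X)$. In particular, it is finite if $X$ is finite.
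- **(S2)** If $z\in\langle X\rangle$ and a forest of blocks $X'$ includes all entries of $X$ meeting $z$, then $z\in\langle X'\rangle$.
- **(S3)** If $Y\preceq X$, then $\langle Y\rangle\subseteq\langle X\rangle$, and $Z\preceq Y$ implies $Z\preceq X$.

For (S3), note that each entry of $X$ meets at most one entry of $Y$. Hence a $Y$-separated forest with leaves in $L(Y)$ is $X$-separated.

**Definition.** $\mathcal T$ consists of the forests $X=(x_n)_{n<\omega}$ in which $x_n\in C_n$ is a block of level $m_n$. We put $r_n(X)=(x_0,\dots,x_{n-1})$. Both $\le$ and $\le_{\rm fin}$ are $\preceq$.

Call a forest of blocks *full* if, for each $(Q,m)\in\mathcal C\times\omega$, it has infinitely many entries in $Q$ of level $m$. Tails of members of $\mathcal T$ are full. Any approximation can be continued to a member of $\mathcal T$ by a subsequence of any full forest.

**Theorem 4.** Let $X$ be full, $P^*\in\mathcal C$, $m^*\in\omega$ and $\chi:P^*\to2$. There is $Y\in\mathcal T$ with $Y\preceq X$ such that $\chi$ is constant on the members of $P^*\cap\langle Y\rangle$ of level $m^*$.

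*Proof.* Let $B_m$ be the set of members of $\langle X\rangle$ of level $m$. It is large and hereditary.

**Step 1.** We find $B_m$-rich systems $(U^m_P)_{P\in\mathcal C}$, for $m\in\omega$, such that
$$U_P^m=g_*U_{\hat P}^{m+1}.\tag{1}$$
Here $g_*$ denotes the image of an ultrafilter under grafting.

First suppose that $\mathcal D\subseteq\mathcal C$ is closed under constituents and $(U_P)_{P\in\mathcal D}$ is $B_{m+1}$-rich. We claim that $(g_*U_{\hat P})_{P\in\mathcal D}$ is $B_m$-rich. Take $Q\in\mathcal C$, a bound $n$, and finitely many pairs $(P,H)$ with $g^{-1}H\in U_{\hat P}$. Apply Lemma 2, naming the pairs $(\hat P,g^{-1}H)$ at stage $0$, to fill $\hat Q$ with a forest $\vec y$ of members of $B_{m+1}$. Choose the lower bounds so that $\vec y$ is $X$-separated and lies beyond $n$. Then $g(\vec y)\in B_m\cap Q$ obeys all the given pairs, as claimed.

Now well-order $\mathcal C$ so that each class comes after its constituents. Suppose the ultrafilters have been chosen, at all levels, for all classes before $P=\operatorname{Tr}(F_u)$. Richness persists at limit stages, because it concerns finite lists.

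By Lemma 1, the choices of $U_P^m$ that preserve $B_m$-richness form a nonempty compact set $K_m$. By the claim, formula (1) defines a map $K_{m+1}\to K_m$. The ultrafilters $U_{F_u}^{m+1}$ are already fixed, and $H$ belongs to the image of $U$ iff $(g^{-1}H)^\circ\in U$. So the map is continuous. The inverse limit of the $K_m$ is therefore nonempty, and any member of it continues the recursion.

**Step 2.** We construct $Y=(y_l)$, writing $Y_k=(y_l)_{l\ge k}$.

A *promise* is a tuple $(K,m,H,k)$, where $K$ is a tree or forest class and $H\in U_K^m$. For a tree class, it asserts that $H$ contains every level-$m$ member of $K\cap\langle Y_k\rangle$. For a forest class, it asserts that $H$ contains every $\vec z\in K$ with $\vec z\preceq Y_k$ whose entries have level $m$.

Start with $(P^*,m^*,H,0)$, where $H\in U_{P^*}^{m^*}$ is a colour class of $\chi$. Generate further promises by these rules.

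- **(a)** $(P,m,H,k)$ generates $(\hat P,m+1,g^{-1}H,k)$. This is a promise by (1).
- **(b)** $(P*(F_u),m,H,k)$ generates $(P,m,H^\circ,k)$.
- **(c)** For $l>k$, the promise $(P*(F_u),m,H,k)$ generates $(F_u,m,H_u,l)$ for every level-$m$ block $u\in H^\circ\cap\langle y_0,\dots,y_{l-1}\rangle$.

The promises with last coordinate at most $l$ are determined by $y_0,\dots,y_{l-1}$. By induction on $l$, only finitely many of them have any given level. Indeed, by (S1) and the induction hypothesis, rule (c) produces finitely many promises with last coordinate $l$. From each of these, rules (a) and (b) produce a single chain whose level increases every two steps.

By richness, we can choose $y_l\in B_{m_l}\cap C_l$ obeying $(P,H)$ for every generated tree promise $(P,m_l,H,k)$ with $k\le l$. Choose it beyond all entries of $X$ that meet earlier $y_j$. Then $Y\in\mathcal T$ and $Y\preceq X$.

We verify all generated promises simultaneously, by induction on the number of nodes. Trees are treated before forests with the same number of nodes.

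A tree $z\in\langle Y_k\rangle$ is either a subtree of some $y_l$ with $l\ge k$, or the graft of some $\vec z\preceq Y_k$. The first case follows from the choice of $y_l$, and the second from (a).

The empty forest is immediate. Consider a promise $(P*(F_u),m,H,k)$ and a forest $u^\frown\vec s$ to which it applies. By (b), $u\in H^\circ$. Let $y_{l-1}$ be the last entry of $Y$ meeting $u$. By separation and (S2), we have $u\in\langle y_0,\dots,y_{l-1}\rangle$ and $\vec s\preceq Y_l$. Rule (c) gives $\vec s\in H_u$, as required.

In particular, the initial promise holds. ∎

**Corollary 5.** $\mathcal T$ is closed and atomless, has a largest element, and satisfies A.1–A.4. Moreover:

> **(P)** For all $X\in\mathcal T$ and $E\subseteq\omega$, some $Y\le X$ has $L(Y)\subseteq E$ or $L(Y)\cap E=\emptyset$.

*Proof.* Closedness and A.1 are clear. A.2 follows from (S1)–(S3) and separation. The largest element is $(0,1,2,\dots)$. Every $X$ has two disjoint subsequences in $\mathcal T$, and these are incompatible.

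Let $n=\operatorname{depth}_X(a)$. If $a\ne\emptyset$, then $x_{n-1}$ is the last entry of $X$ meeting an entry of $a$. Hence, in all cases,
$$a^\frown W\preceq X\iff W\preceq(x_j)_{j\ge n}.\tag{2}$$
Since tails are full, this gives A.3(a).

For A.3(b), take $a^\frown W\in[a,Z]$ and let $X'$ continue $r_n(X)$ by a subsequence of $W$. By (2), $X'\in[n,X]$ and $[a,X']\subseteq[a,a^\frown W]\subseteq[a,Z]$.

For A.4, apply Theorem 4 to $(x_j)_{j\ge n}$, the class $C_{|a|}$ and the level $m_{|a|}$. Continue $r_n(X)$ by a subsequence of the resulting forest.

For (P), apply Theorem 4 to $\mathsf{Path}$ at level $0$, colouring a path according to whether its leaf lies in $E$. Every leaf of $Y$ is the leaf of a level-$0$ path in $\langle Y\rangle$. ∎

### Absorbing errors

**Lemma 6.** Suppose $Y\in\mathcal T$ has entries $y_n=g(\vec z_n)$. Call the entries of the $\vec z_n$ *pieces*.

1. For every $Z\le Y$ there are infinitely many $n$ such that $L(Z)$ meets more than $n$ pieces of $\vec z_n$.
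2. Suppose some pieces are marked, with at most $n$ marked in $\vec z_n$ for all large $n$. If $X\in\mathcal T$ and the forest of unmarked pieces is $\preceq X$, then $Y\le^*X$.

*Proof.* (1) Let $z\in\mathsf{Wide}\cap\langle Y\rangle$. If $z$ is the graft of a forest $\preceq Y$, its first child again lies in $\mathsf{Wide}\cap\langle Y\rangle$. Descending in this way, we reach a subtree $z'\in\mathsf{Wide}$ of some $y_n$, with $L(z')\subseteq L(z)$.

Now $z'=g(u^\frown\vec s)$, where $u^\frown\vec s$ is a subforest of $\vec z_n$ with $1+\max u$ entries. This number exceeds $n$, because $\min L(y_n)\ge n$. Finally, $Z$ has infinitely many entries in $\mathsf{Wide}$, and by separation they give distinct $n$.

(2) Let $Z\le Y$. Apply (P) below $Z$ to the set $E$ of leaves of marked pieces, obtaining $Z'$. Part (1) excludes $L(Z')\subseteq E$, so $Z'$ meets no marked piece. Since $Y$ is $\preceq$ the forest of all pieces, (S3) and (S2) show that $Z'$ is $\preceq$ the forest of unmarked pieces. Thus $Z'\le X$. ∎

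## 4. Proof of Theorem A

### Adding a lower bound

Let $\mathcal F\subseteq\mathcal T$ be nonempty and centered. Consider the process that fills $\hat C_0$ with blocks of level $m_0+1$, then $\hat C_1$ with blocks of level $m_1+1$, and so on, all in one increasing sequence.

Let $\Sigma$ be the countable set of finite stages of this process, ordered by extension. For $s\in\Sigma$, put $\mu(s)=1/(n+1)$ if the next block goes into $\hat C_n$. Along every infinite branch, $\mu$ is nonincreasing and tends to $0$. Each branch determines forests $\vec z_n\in\hat C_n$, and hence an element $Y=(g(\vec z_n))_n$ of $\mathcal T$.

For $X\in\mathcal F$, let $G_X(s)$ be the set of immediate successors $s^\frown z$ such that $z\in\langle X\rangle$ and no entry of $X$ meets both $z$ and an entry of $s$. For fixed $s$, these sets have the finite intersection property: take a sufficiently late entry, of the required class and level, of a common lower bound. Choose an ultrafilter $V_s$ on the immediate successors of $s$ that contains them all.

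For $G\in\prod_sV_s$ and $s\subseteq t$, put
$$\operatorname{cost}_G(s,t)=\sum_{\substack{|s|\le i<|t|\\ t\restriction(i+1)\notin G(t\restriction i)}}\mu(t\restriction i).$$
The forcing $\mathbb Q_{\mathcal F}$ consists of the triples $(s,G,\varepsilon)$ with $s\in\Sigma$, $G\in\prod_sV_s$ and $\varepsilon$ a positive rational. We put $(t,G',\delta)\le(s,G,\varepsilon)$ iff
$$t\supseteq s,\qquad G'\subseteq G\text{ pointwise},\qquad \operatorname{cost}_G(s,t)+\delta\le\varepsilon.$$
This is transitive, because shrinking $G$ can only increase costs. Finitely many conditions with the same stem have a common extension, so $\mathbb Q_{\mathcal F}$ is σ-centered.

The requirements $|s|\ge n$, for $n\in\omega$, and $G\subseteq G_X$, for $X\in\mathcal F$, define dense sets. A filter meeting all of them yields a branch whose total $G_X$-cost is finite for every $X\in\mathcal F$.

Given $X$, mark the pieces at which this branch violates $G_X$. For large $n$, the marked pieces in $\vec z_n$ cost less than $1$ in total, so there are at most $n$ of them. The unmarked pieces form a forest $\preceq X$. By Lemma 6, the resulting $Y$ is a $\le^*$-lower bound of $\mathcal F$.

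**Proof of A(1).** By Bell's theorem [Be], any family of fewer than $\mathfrak p$ dense subsets of a σ-centered poset is met by a filter. Hence $\mathfrak p\le\mathfrak p_{\mathcal T}\le\mathfrak t_{\mathcal T}$. In particular, $\le^*$ is σ-closed and $\mathcal T$ is standard. By atomlessness, a maximal $\le^*$-chain has no lower bound, so $\mathfrak t_{\mathcal T}\le\mathfrak c$. ∎

### Keeping $\mathfrak s$ small

**Lemma 7.** Let $\dot A$ be a $\mathbb Q_{\mathcal F}$-name for an infinite subset of $\omega$. There is a countable $\mathcal A\subseteq[\omega]^\omega$ with the following property. If a ground-model set $D$ has infinite intersection with every member of $\mathcal A$, then $D\cap\dot A$ is forced to be infinite.

*Proof.* Let $\dot a_l=\min(\dot A\setminus l)$. Define
$$K_l(s,\varepsilon)=\{k:\text{no condition of the form }(s,G,\varepsilon)\text{ forces }\dot a_l\ne k\}.$$
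All members of this set are at least $l$. Let $t$ range over the immediate successors of $s$. We have three facts.

- **(i)** If some condition with stem $s$ decides $\dot a_l$, then $K_l(s,\varepsilon)\ne\emptyset$ for every $\varepsilon$. This holds because conditions with the same stem are compatible.
- **(ii)** If $\varepsilon>\mu(s)$, then $K_l(t,\varepsilon-\mu(s))\subseteq K_l(s,\varepsilon)$. This holds because $(t,G,\varepsilon-\mu(s))\le(s,G,\varepsilon)$ for every $G$.
- **(iii)** If $k\in K_l(t,\varepsilon)$ for $V_s$-almost all $t$, then $k\in K_l(s,\varepsilon)$. This holds because every $G(s)$ contains such a $t$.

Let $\mathcal A$ consist of the infinite sets of the form $\bigcup_lK_l(s,\varepsilon)$ or $\bigcup_tK_l(t,\varepsilon)$. In the second form, $t$ ranges over the immediate successors of a fixed node.

Let $D$ be as in the statement. Suppose that $p=(s,G,2\varepsilon)$ forces $D\cap\dot A\subseteq l_0$. Extending $s$ along $G$, we may assume $\mu(s)\le\varepsilon$.

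Since $(s,G,\varepsilon)\le p$, the set $\bigcup_lK_l(s,\varepsilon)$ is disjoint from $D\setminus l_0$, and so it is finite. Fix $l\ge l_0$ with $K_l(s,\varepsilon)=\emptyset$. Call a pair $(t,\delta)$ *empty* if $K_l(t,\delta)=\emptyset$.

**Claim.** If $(t,\delta)$ is empty and $(t,G,\delta)\le(s,G,\varepsilon)$, then $(t',\delta)$ is empty for $V_t$-almost all successors $t'$.

Otherwise, by (iii), the union of $K_l(t',\delta)$ over all immediate successors $t'$ is infinite. Choose $t'$ and $k\in D\cap K_l(t',\delta)$. The step to $t'$ costs at most $\mu(t)\le\varepsilon$, so $(t',G,\delta)\le p$. This condition has an extension forcing $k\in\dot A$, although $k\in D\setminus l_0$. That proves the Claim.

We now define $G'\subseteq G$ by recursion on the nodes $t\supseteq s$. Write $\delta_t=\varepsilon-\operatorname{cost}_{G'}(s,t)$. We maintain that $(t,\delta_t)$ is empty whenever $\delta_t>0$.

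If $\delta_t>0$, then $(t,G,\delta_t)\le(s,G,\varepsilon)$. By the Claim we may put
$$G'(t)=\{t'\in G(t):(t',\delta_t)\text{ is empty}\}\in V_t.$$
At all other nodes put $G'(t)=G(t)$. The invariant persists at successors inside $G'(t)$ by definition, and at the other successors by (ii).

Some extension of $(s,G',\varepsilon)$ decides $\dot a_l$. Its stem $t$ has $\delta_t>0$, so $(t,\delta_t)$ is empty. This contradicts (i). ∎

**Proof of A(2).** In forcing extensions we reinterpret $\mathcal T$ using the same $\mathcal C$ and the same enumeration. The constructions of the classes remain well-founded, and the arrow relation is finitary. So all the results above continue to apply. The hypotheses of Lemma 6(2) are absolute, so a lower bound added by $\mathbb Q_{\mathcal F}$ remains one in further extensions.

First add $\kappa$ Cohen subsets $(D_\xi)_{\xi<\kappa}$ of $\omega$. Then:

> $(\dagger)$ Every infinite subset of $\omega$ is split by $D_\xi$ for all sufficiently large $\xi<\kappa$.

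Next perform a finite support iteration of length $\lambda$ with two kinds of iterands:

- $\mathbb Q_{\mathcal F}$, for centered $\mathcal F\subseteq\mathcal T$ of size less than $\lambda$;
- the usual σ-centered poset, of size less than $\kappa$, adding a pseudointersection to a centered family of fewer than $\kappa$ infinite subsets of $\omega$.

Every such family in the final model appears at an intermediate stage, together with witnesses to its centeredness. Since $\lambda^{<\lambda}=\lambda$, bookkeeping handles them all, and $\mathfrak c\le\lambda$ throughout. The final model therefore satisfies $\mathfrak p\ge\kappa$ and $\mathfrak p_{\mathcal T}=\mathfrak t_{\mathcal T}=\mathfrak c=\lambda$.

It remains to check that $(\dagger)$ is preserved. For $\mathbb Q_{\mathcal F}$, apply Lemma 7 to $D_\xi$ and to its complement. For a poset of size less than $\kappa$, any set splitting all the sets $\{k:q\not\Vdash k\notin\dot A\}$ is forced to split $\dot A$. In both cases the regularity of $\kappa$ gives $(\dagger)$.

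Limit stages of uncountable cofinality add no new reals. Suppose that $\dot A$ names a counterexample at a stage of countable cofinality. For unboundedly many $\xi$, some $q_\xi$ in the generic filter forces a specified tail of $\dot A$ into $D_\xi$, or forces it into the complement of $D_\xi$. Unboundedly many of the $q_\xi$ belong to a single earlier stage. In that intermediate model, consider the set of $k$ that some condition of the quotient forces into $\dot A$. It is infinite and is split by none of the corresponding $D_\xi$, contrary to the induction hypothesis.

Thus $(\dagger)$ holds in the final model, and $\kappa\le\mathfrak p\le\mathfrak s\le\kappa$. ∎

**Remark.** Suppose $\kappa<\lambda$. Over this model, $\mathcal T$ adds no subsets of $\kappa$, since $\mathfrak t_{\mathcal T}>\kappa$. But $\mathcal P(\omega)/\mathrm{Fin}$ does add one, since no condition decides, for all $\xi$, whether $D_\xi$ is in the generic ultrafilter. So, consistently, a standard space adds no generic filter for the Ellentuck space.

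### The generic ultrafilter

**Proof of A(3).** First approximations are level-$0$ paths, which we identify with their leaves. The forced filter $\mathcal U$ is then generated by the sets $L(X)$, for $X$ in the generic filter. No reals are added, so by (P) it is a nonprincipal ultrafilter.

Let $f:\omega\to\omega$, and suppose $X$ forces that $f(\mathcal U)$ is nonprincipal. By (P), for every $k$ there is $X_k\le X$ such that $f>k$ on $L(X_k)$.

Using entries of the $X_k$, successively fill each $\hat C_n$ with a forest $\vec z_n$ of blocks of level $m_n+1$. We can arrange that all these pieces together form a forest $\preceq X$, and that the values of $f$ on each piece exceed its values on all earlier pieces. Then $Y=(g(\vec z_n))_n\le X$.

Choose a partition of $\omega$ into finite intervals $I_n\supseteq f[L(\vec z_n)]$. By Lemma 6(1), every $Z\le Y$ satisfies $|f[L(Z)]\cap I_n|>n$ for infinitely many $n$. So $Y$ forces that no member of $f(\mathcal U)$ meets each $I_n$ in at most one point. By density, no nonprincipal image of $\mathcal U$ is a Q-point. ∎

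## 5. Proof of Theorem B

In this section, trees are subtrees of $2^{<\omega}$ in the usual sense. Let $\mathcal S_0$ consist of the triples $X=(A,T,c)$ such that:

- $A\in[\omega]^\omega$;
- $T$ is a nonempty tree and, for some $h\le\omega$, its nodes of length less than $h$ have two immediate successors while all other nodes have exactly one;
- for some $n\le\omega$, $c$ is a $\{0,1\}$-valued function with domain $\{(i,u)\in A\times T:|u|\ge\max(i,n)\}$.

Let $\mathcal S_1$ consist of the triples that also satisfy
$$\sum_{|u|\le h,\ c(i,u)=1}2^{-|u|}\le2^{-i}\qquad\text{for all }i\in A.\tag{3}$$

In both spaces put
$$(A',T',c')\le(A,T,c)\iff A'\subseteq A,\quad T'\subseteq T,\quad c'\supseteq c\restriction(A'\times T').$$
The largest element is $(\omega,2^{<\omega},\emptyset)$.

Let $X|j$ be the restriction of $X$ to integers $i\le j$ and nodes of length at most $j$. For $k\ge1$, put $r_k(X)=X|j$, where $j$ is the $k$-th element of $A$. Define $\le_{\rm fin}$ by the same formula as $\le$, with $r_0(X)=\emptyset$ least. Below, $\mathcal S$ denotes either space.

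Call $X$ *thin* if $T$ is a single branch $y$ and $n=0$. We then write $X=(A,y,c)$. Condition (3) is automatic for thin triples. For every $X$ and every branch $y$ of its tree, there is a thin element below $X$ with branch $y$. The order below a thin element is isomorphic to $([\omega]^\omega,\subseteq)$. Hence $\mathcal S$ is atomless.

### The axioms

The defining conditions can be checked on finite restrictions, so $\mathcal S$ is closed. Axioms A.1 and A.2 follow directly from the definitions. For $a=\emptyset$, A.3 is trivial and A.4 follows by passing to a thin element.

Let $b$ be a nonempty approximation with largest integer $j$. A *simple extension* of $b$ is obtained by:

- adding an infinite set of integers above $j$;
- choosing one infinite branch through each top node of $b$;
- assigning values to all pairs $(i,u)$ with $|u|\ge\max(i,j+1)$.

Every simple extension belongs to $\mathcal S$. In particular, (3) is unaffected, since the new tree has $h\le j$.

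Suppose $a\ne\emptyset$ has largest integer $j$ and depth $k$ in $X$. Then $r_k(X)=X|j$.

For A.3(a), given $X'\in[k,X]$, take a simple extension of $a$ using integers and branches of $X'$, and values agreeing with those of $X'$.

For A.3(b), suppose $Z\le X$ and $[a,Z]\ne\emptyset$. Form a simple extension $X'$ of $X|j$ using the integers of $Z$ above $j$. Choose all branches in $T_X$, and choose those through top nodes of $a$ in $T_Z$. Choose the new values to agree with the function $c_X\cup c_Z$. Then $X'\in[k,X]$ and $[a,X']\subseteq[a,Z]$.

For A.4, take a simple extension $X'\le X$ of $X|j$. A one-step extension of $a$ below $X'$ is determined by its largest integer. Shrinking the set of integers above $j$ makes the colouring constant.

### Lower bounds

For thin $Y=(B,y,d)$ and arbitrary $X=(A,T,c)$, let $E(Y,X)$ be the set of $i\in A\cap B$ such that $d(i,\cdot)$ and $c(i,\cdot)$ agree on their common domain. The description of the order below $Y$ gives
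$$Y\le^*X\iff y\text{ is a branch of }T\text{ and }B\subseteq^*E(Y,X).\tag{4}$$

**Lemma 8.** Let $\mathcal F\subseteq\mathcal S$ have size less than $\mathfrak p$, and let $y\in2^\omega$. If every finite subfamily has a thin lower bound with branch $y$, then $\mathcal F$ has a $\le^*$-lower bound.

*Proof.* If $c_X=\emptyset$ for all $X\in\mathcal F$, put $Y=(\omega,y,0)$. Otherwise fix $X_0\in\mathcal F$ with $n<\omega$, and let $Y$ be its restriction to $A_{X_0}\setminus n$ and the branch $y$. In this second case $Y$ is thin, and every thin $Z\le X_0$ with branch $y$ agrees with $Y$ at all $i\in A_Z\setminus n$.

In either case, the sets $E(Y,X)$, for $X\in\mathcal F$, have infinite finite intersections. Restrict $Y$ to a pseudointersection of them and apply (4). ∎

**The tower number.** If $X\le^*X'$, then $T_X\subseteq T_{X'}$, because every branch of $T_X$ carries a thin element below $X$. By compactness, the trees in a $\le^*$-chain have a common branch $y$.

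Given a finite subchain, take a thin element with branch $y$ below its least member, and shrink it until it lies below all the others. Lemma 8 now gives $\mathfrak t_{\mathcal S}\ge\mathfrak p$. In particular, $\mathcal S$ is standard.

Conversely, by (4), a tower $(A_\alpha)$ in $[\omega]^\omega$ gives a chain $(A_\alpha,y,0)$ with no lower bound. Since $\mathfrak p=\mathfrak t$ [MS], we conclude that
$$\mathfrak p_{\mathcal S}\le\mathfrak t_{\mathcal S}=\mathfrak p.$$

**The lower estimate for $\mathfrak p_{\mathcal S_1}$.** Let $\mathcal F\subseteq\mathcal S_1$ be centered and of size less than $\min\{\mathfrak p,\operatorname{cov}(\mathcal N)\}$. If some member has only finitely many branches, one of those branches works for all finite subfamilies, and Lemma 8 applies.

Otherwise all the trees equal $2^{<\omega}$. By (3) and the Borel–Cantelli lemma, each set
$$N_X=\{y:\text{for infinitely many }i\in A_X\text{ there is }u\subset y\text{ with }c_X(i,u)=1\}$$
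is null. Choose $y$ outside all the $N_X$, and choose a pseudointersection $B$ of the sets $A_X$. By (4), $(B,y,0)$ is a $\le^*$-lower bound of $\mathcal F$.

### Centered families without lower bounds

Suppose $(N_\alpha)_{\alpha<\theta}$ is a cover of $2^\omega$ by $G_\delta$ sets with no finite subcover. Write $N_\alpha=\bigcap_iO_{\alpha,i}$, with the open sets $O_{\alpha,i}$ decreasing in $i$. Let $c_\alpha(i,\cdot)$ be the indicator function of a set of nodes of length at least $i$ whose cylinders partition $O_{\alpha,i}$. Consider the triples, all with $n=0$,
$$X_\alpha=(\omega,2^{<\omega},c_\alpha)\quad(\alpha<\theta),\qquad X_*=(\omega,2^{<\omega},0).$$

This family is centered. Given finitely many $\alpha$, choose $y$ outside their $N_\alpha$. By (4), $(\omega,y,0)$ is $\le^*$-below those $X_\alpha$ and below $X_*$.

The family has no lower bound. If it had one, it would have a thin one, $Y=(B,y,d)$. Choose $\alpha$ with $y\in N_\alpha$. Then $E(Y,X_\alpha)\cap E(Y,X_*)=\emptyset$, contrary to (4).

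For $\mathcal S_0$, use the cover consisting of $\{0^\omega\}$ and the cylinders of the nodes $0^k1$. This gives $\mathfrak p_{\mathcal S_0}=\aleph_0$.

For $\mathcal S_1$, use a cover by $\operatorname{cov}(\mathcal N)$ null $G_\delta$ sets, choosing $O_{\alpha,i}$ of measure at most $2^{-i}$. Then (3) holds, so $\mathfrak p_{\mathcal S_1}\le\operatorname{cov}(\mathcal N)$. Together with the earlier estimates, this proves Theorem B. ∎
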